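\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite,multirow}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\gf}{\mathrm{GF}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\As}{A_{\mathrm{S}}}
\newcommand{\Ai}{A_{\mathrm{I}}}
\newcommand{\Ac}{A_{\mathrm{C}}}
\newcommand{\Ks}{K_{\mathrm{S}}}
\newcommand{\Ki}{K_{\mathrm{I}}}
\newcommand{\Kc}{K_{\mathrm{C}}}
\newcommand{\as}{a_{\mathrm{S}}}
\newcommand{\ai}{a_{\mathrm{I}}}
\newcommand{\ks}{k_{\mathrm{S}}}
\newcommand{\ki}{k_{\mathrm{I}}}
\newcommand{\ds}{d_{\mathrm{S}}}
\newcommand{\di}{d_{\mathrm{I}}}

\begin{document}
\title{Packing and Covering Properties of Subspace Codes from a Single Puncturing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gadouleau and Yan determined the asymptotic rates of packing and covering subspace codes in the subspace and injection metrics, and compared these codes with constant-dimension codes. We give a short, self-contained proof of their results. Every upper bound comes from one fact: intersecting a subspace with a fixed subspace of codimension $t$ lowers its dimension by at most $t$. The proof uses neither the greedy covering theorem nor the volumes of balls in the projective space. It also gives more than the rates. In both metrics we obtain explicit covering codes whose cardinalities are optimal up to an absolute constant, which answers two questions left open in their paper.
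\end{abstract}

\section{Introduction}\label{sec:introduction}

In random linear network coding, the span of the transmitted packets is what survives the mixing inside the network. K\"otter and Kschischang \cite{KK} therefore took subspaces as codewords and measured errors by the subspace metric. Silva and Kschischang \cite{SK} added the injection metric for adversarial errors. A subspace code may have codewords of any dimension, whereas a constant-dimension code (CDC) uses only one.

Gadouleau and Yan \cite{GY} found the asymptotic rates in four problems, namely packing and covering in each metric. They showed that CDCs of the middle dimension are optimal packings up to a scalar, and that unions of optimal covering CDCs are asymptotically optimal in the injection metric but not in the subspace metric. These statements, collected in \cite[Table III]{GY}, are the main result of that paper. Its packing bounds sum known bounds on CDCs over all dimensions, a route also taken in \cite{HKK}. Its covering bounds rest on the greedy covering theorem \cite[Theorem 12.2.1]{CHLL}, on an estimate of the volumes of injection balls, and on the study of covering CDCs in \cite{GYcdc}. The greedy argument loses a factor polynomial in the length and does not exhibit a code. Two questions are accordingly left open in \cite[Section V]{GY}: whether the covering bounds can be made tight up to a scalar, and how to construct asymptotically optimal covering codes, especially in the subspace metric.

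In this paper we prove the main result of \cite{GY} from a single puncturing into a fixed subspace $W$. First, the subspaces of $W$ of small dimension, together with their duals, cover the projective space in the subspace metric. The same count bounds packings in both metrics and is matched by the codes of \cite{KK}, so three of the four problems are settled together. Second, the subspaces lying between a fixed small subspace and $W$ cover in the injection metric, and a one-step count shows that they are optimal up to a scalar. This settles the fourth problem. The two constructions also answer the questions above. Two exponents printed in \cite{GY} are incorrect; we prove the corrected statements and give counterexamples to the printed ones. The ball volumes of \cite{GY} are not needed and are not rederived.

Several ingredients are known. The puncturing is due to \cite{KK}. It was applied to mixed dimensions in the injection metric in \cite[Proposition 15]{GY} and in \cite{BGR}, where the bound by $|\mathcal{T}|$ in the proof of our Proposition~\ref{prop:Ai} already appears. Each layer of our first covering code is a $q$-Tur\'an design of Etzion and Vardy \cite[Lemma 4]{EV}, or the dual of one. Bounding a covering from below by a code of \cite{KK} is the idea of \cite[Proposition 10]{GY}. The lower bound in our Proposition~\ref{prop:Kc} is the sphere covering bound of \cite{GYcdc}, which also covers a Grassmannian by the subspaces of $W$ alone, and operations involving both a point and a hyperplane are used for packing in \cite{HKK}. We have not found in the literature the use of the $q$-Tur\'an designs for the present problem, our second covering code, or the covering numbers up to a scalar. We also know of no earlier simplification of \cite{GY}.

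Section~\ref{sec:preliminaries} fixes the notation and states the results to be proved. Sections~\ref{sec:subspace} and~\ref{sec:injection} treat the subspace metric and the injection metric, respectively, and Section~\ref{sec:conclusion} collects the outcome.

\section{Preliminaries}\label{sec:preliminaries}

Throughout, $n\ge2$, $m=\lfloor n/2\rfloor$, and $x_+=\max\{x,0\}$. Let $E(q,n)$ be the set of subspaces of $\gf(q)^n$, and $E_r(q,n)$ the set of those of dimension $r$. The two metrics are
\begin{align*}
\ds(U,V)&=\dim(U+V)-\dim(U\cap V),\\
\di(U,V)&=\max\{\dim U,\dim V\}-\dim(U\cap V)\\
&=\dim(U+V)-\min\{\dim U,\dim V\}.
\end{align*}
We have $\ds=2\di$ on each $E_r(q,n)$. The duality $U\mapsto U^\perp$ preserves both metrics and maps $E_r(q,n)$ onto $E_{n-r}(q,n)$.

The largest cardinality of a code in $E(q,n)$ whose distinct codewords are at distance at least $d$ is written $\As(q,n,d)$ or $\Ai(q,n,d)$, according to the metric. The smallest cardinality of a code with a codeword within distance $\rho$ of every subspace is written $\Ks(q,n,\rho)$ or $\Ki(q,n,\rho)$. The corresponding numbers for the space $E_r(q,n)$ with the metric $\di$ are $\Ac(q,n,r,d)$ and $\Kc(q,n,r,\rho)$.

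We need the constants
\[
K_q=\prod_{j\ge1}(1-q^{-j}),\quad \theta(q)=\sum_{i\ge0}q^{-i^2},\quad c_q=\frac{2\theta(q)}{K_q}.
\]
They satisfy $K_q\ge K_2>1/4$ and $c_q\le c_2<11$. ``Up to a scalar'' means up to a factor bounded by an absolute constant. The number of $k$-dimensional subspaces of $\gf(q)^N$ is
\[
\gb{N}{k}=q^{k(N-k)}\prod_{j=1}^k\frac{1-q^{-(N-k+j)}}{1-q^{-j}},
\]
which gives the standard estimate
\begin{equation}\label{eq:gauss}
q^{k(N-k)}\le\gb{N}{k}<K_q^{-1}q^{k(N-k)}.
\end{equation}
If $k\le N/2$ and $i\ge0$, then $(k-i)(N-k+i)\le k(N-k)-i^2$. Hence
\begin{equation}\label{eq:sum}
2\sum_{j=0}^k\gb{N}{j}<c_q\,q^{k(N-k)}\qquad(0\le k\le N/2).
\end{equation}
Taking $k=\lfloor N/2\rfloor$ and using duality, we recover the estimate of \cite[Lemma 1]{GY}:
\begin{equation}\label{eq:E}
q^{\lfloor N^2/4\rfloor}\le|E(q,N)|<c_q\,q^{\lfloor N^2/4\rfloor}.
\end{equation}

The only algebraic input is the construction of the KK codes \cite{KK}, which are liftings of the rank metric codes of \cite{Del,Gab}. We include its proof.

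\begin{lemma}\label{lemma:KK}
For $0\le t\le r\le m$, $\Ac(q,n,r,t+1)\ge q^{(n-r)(r-t)}$.
\end{lemma}

\begin{IEEEproof}
Let $M$ be an $r$-dimensional $\gf(q)$-subspace of $F=\gf(q^{n-r})$, and identify $\gf(q)^n$ with $M\oplus F$. Each of the $q^{(n-r)(r-t)}$ polynomials $f(x)=\sum_{0\le i<r-t}a_ix^{q^i}$ over $F$ is $\gf(q)$-linear, so its graph $\{(x,f(x)):x\in M\}$ lies in $E_r(q,n)$. The difference of two distinct such polynomials has at most $q^{r-t-1}$ roots. Their graphs therefore meet in dimension at most $r-t-1$.
\end{IEEEproof}

The rate of a code $\mathcal{C}$ is $\log_q|\mathcal{C}|/\log_q|E(q,n)|$. By (\ref{eq:E}), the denominator is $n^2/4+O(1)$. Asymptotic rates are limits for fixed $q$ as $n\to\infty$, with $d/n\to d'$, $r/n\to r'$, and $\rho/n\to\rho'$ in $[0,1]$; our proofs show that the limits exist. We write $\as(d')$, $\ai(d')$, $\ks(\rho')$, and $\ki(\rho')$ for the asymptotic rates of $\As$, $\Ai$, $\Ks$, and $\Ki$. For optimal packing CDCs of dimension $r$ and distance $d$ in the respective metric we write $\as(r',d')$ and $\ai(r',d')$, and we put $s'=\min\{r',1-r'\}$. The main result of \cite{GY} consists of the following statements.
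\begin{enumerate}
\item[(R1)] In both metrics, optimal packing CDCs of dimension $r$ are optimal packing subspace codes up to a scalar if and only if $r\in\{m,n-m\}$, and KK codes of dimension $m$ are optimal up to a scalar. For other $r$ the loss is an explicit power of $q$, up to a factor between $K_q$ and $c_q$ \cite[Propositions 4 and 16]{GY}.
\item[(R2)] $\as(d')=1-d'$ and $\ai(d')=(1-2d')_+$. For CDCs, $\as(r',d')=2(1-s')(2s'-d')_+$ and $\ai(r',d')=4(1-s')(s'-d')_+$ \cite[Propositions 5 and 17]{GY}.
\item[(R3)] $\ks(\rho')=(1-2\rho')_+$ and $\ki(\rho')=(1-2\rho')_+^2$ \cite[Propositions 10 and 21]{GY}.
\item[(R4)] For $0<\rho'<\frac12$, a union of optimal covering CDCs is an asymptotically optimal covering in the injection metric, but not in the subspace metric \cite[Sections III-C and IV-C]{GY}.
\end{enumerate}

\section{Packing and covering properties with the subspace metric}\label{sec:subspace}

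\subsection{Properties of punctured subspaces}\label{sec:puncturing}

Let $0\le t\le m$, and fix $W\in E_{n-t}(q,n)$. Every subspace $U$ satisfies $\dim(U\cap W)\ge\dim U-t$, so we may choose a subspace
\[
H(U)\subseteq U\cap W\quad\mbox{with}\quad\dim H(U)=(\dim U-t)_+.
\]
Let $\mathcal{T}$ be the set of subspaces of $W$ of dimension at most $m-t$. Then $H(U)\in\mathcal{T}$ whenever $\dim U\le m$. Since $m-t\le(n-t)/2$, (\ref{eq:sum}) gives
\begin{equation}\label{eq:T}
2|\mathcal{T}|<c_q\,q^{(n-m)(m-t)}.
\end{equation}

\begin{lemma}\label{lemma:H}
For all $U$, $\ds(U,H(U))\le t$. If $H(U)=H(V)$, then $\di(U,V)\le t$.
\end{lemma}

\begin{IEEEproof}
The subspace $H(U)$ has codimension at most $t$ in $U$. If $H(U)=H(V)$, then $U\cap V$ has codimension at most $t$ in both $U$ and $V$.
\end{IEEEproof}

A single chain of inequalities now handles packing and covering.

\begin{proposition}\label{prop:chain}
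\textit{(Packing and covering in the subspace metric).}
For $0\le t\le m$, the code $\mathcal{D}=\mathcal{T}\cup\{T^\perp:T\in\mathcal{T}\}$ has subspace covering radius at most $t$, and
\begin{align*}
q^{(n-m)(m-t)}&\le\Ac(q,n,m,t+1)\le\As(q,n,2t+2)\\
&\le\As(q,n,2t+1)\le\Ks(q,n,t)\\
&\le|\mathcal{D}|<c_q\,q^{(n-m)(m-t)}.
\end{align*}
\end{proposition}

\begin{IEEEproof}
By Lemma~\ref{lemma:H}, a subspace $U$ with $\dim U\le m$ is within distance $t$ of $H(U)\in\mathcal{D}$. Otherwise $\dim U^\perp\le m$, and $U$ is within distance $t$ of $H(U^\perp)^\perp\in\mathcal{D}$. This proves the first claim and the fifth inequality.

The first inequality is Lemma~\ref{lemma:KK}, the second holds because $\ds=2\di$ on $E_m(q,n)$, and the third is trivial. The fourth holds because a ball of radius $t$ contains at most one word of a code with minimum distance at least $2t+1$. The last is (\ref{eq:T}).
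\end{IEEEproof}

\subsection{Packing properties with the subspace metric}

By Lemma~\ref{lemma:H}, $H$ is injective on any code with minimum injection distance greater than $t$. For $t\le r\le m$ it maps $E_r(q,n)$ to the $(r-t)$-dimensional subspaces of $W$. With Lemma~\ref{lemma:KK} and (\ref{eq:gauss}), this gives the bounds of \cite{KK}:
\begin{align}
q^{(n-r)(r-t)}&\le\Ac(q,n,r,t+1)\nonumber\\
&\le\gb{n-t}{r-t}<K_q^{-1}q^{(n-r)(r-t)}.\label{eq:Ac}
\end{align}
For $r\le t$ we have $\Ac(q,n,r,t+1)=1$, since $\di\le r$ on $E_r(q,n)$. Dimensions above $m$ reduce to these cases by duality. Define
\begin{align*}
e(r,t)&=(n-m)(m-t)-(n-r)(r-t)\\
&=(m-r)(n-m-r+t).
\end{align*}

\begin{proposition}\label{prop:As}
\textit{(Loss of CDCs in the subspace metric).}
Let $d\ge1$, $t=\lceil d/2\rceil-1$, and $t<r\le m$. Then
\[
K_q\,q^{e(r,t)}<\frac{\As(q,n,d)}{\Ac(q,n,r,\lceil d/2\rceil)}<c_q\,q^{e(r,t)}.
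\]
\end{proposition}

\begin{IEEEproof}
Since $d\in\{2t+1,2t+2\}$, Proposition~\ref{prop:chain} bounds the numerator. Divide by (\ref{eq:Ac}).
\end{IEEEproof}

For $r=m$ the ratio is less than $11$, and by Proposition~\ref{prop:chain} the same is true with a KK code in place of an optimal CDC. For $r<m$ the ratio exceeds $\frac14q^{(m-r)(m-r+t)}$. It is then unbounded in $q$ whatever the other parameters are, and unbounded for fixed $q$ when $m-r$ or $t$ grows. This is (R1) for the subspace metric.

We remark that \cite[Proposition 4]{GY} has the exponent $(m-r)(m-r+t)$. For even $n$ this is $e(r,t)$, and the two propositions coincide. For odd $n$ the printed lower bound follows from ours, but the printed upper bound fails for large $m$: when $d=2$ and $r=1$ its exponent is $(m-1)^2$, whereas $e(1,0)=m(m-1)$.

\begin{proposition}\label{prop:as}
\textit{(Packing rates in the subspace metric).}
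We have $\as(d')=1-d'$ and $\as(r',d')=2(1-s')(2s'-d')_+$.
\end{proposition}

\begin{IEEEproof}
For $1\le d\le n$ put $t=\lceil d/2\rceil-1$, so that $t\le m$ and $t/n\to d'/2$. Proposition~\ref{prop:chain} gives $\log_q\As(q,n,d)=(n-m)(m-t)+O(1)$. With $s=\min\{r,n-r\}$, (\ref{eq:Ac}) and the two sentences after it give
\begin{equation}\label{eq:logAc}
\log_q\Ac(q,n,r,t+1)=(n-s)(s-t)_++O(1)
\end{equation}
for every $t\ge0$. Divide both estimates by $n^2/4$.
\end{IEEEproof}

\subsection{Covering properties with the subspace metric}

Proposition~\ref{prop:chain} shows that $\mathcal{D}$ is an optimal covering code up to a factor less than $11$. The rate follows at once.

\begin{proposition}\label{prop:ks}
\textit{(Covering rate in the subspace metric).}
We have $\ks(\rho')=(1-2\rho')_+$.
\end{proposition}

\begin{IEEEproof}
Apply Proposition~\ref{prop:chain} with $t=\min\{\rho,m\}$. Since $\Ks$ is nonincreasing in $\rho$ and at least $1$, we get $\log_q\Ks(q,n,\rho)=(n-m)(m-\rho)_++O(1)$. Divide by $n^2/4$.
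\end{IEEEproof}

\section{Packing and covering properties with the injection metric}\label{sec:injection}

\subsection{Properties of intervals of subspaces}

We keep $t$, $W$, $H$, and $\mathcal{T}$ from Section~\ref{sec:puncturing}. The injection metric allows us to remove $t$ dimensions and also add $t$ others within distance $t$. To exploit this, fix a $t$-dimensional subspace $Z\subseteq W$ and let
\[
\mathcal{I}=\{C\in E(q,n):Z\subseteq C\subseteq W\}.
\]
Passing to $W/Z$ identifies $\mathcal{I}$ with $E(q,n-2t)$. For $t\le r\le n-t$, it identifies $\mathcal{I}_r=\mathcal{I}\cap E_r(q,n)$ with $E_{r-t}(q,n-2t)$.

\begin{proposition}\label{prop:Kc}
\textit{(Covering a Grassmannian).}
For $t\le r\le n-t$, the CDC $\mathcal{I}_r$ has covering radius at most $t$ in $E_r(q,n)$, and
\[
K_q^2\,q^{(r-t)(n-r-t)}<\Kc(q,n,r,t)\le\gb{n-2t}{r-t}.
\]
\end{proposition}

\begin{IEEEproof}
Let $U\in E_r(q,n)$. The subspace $H(U)+Z$ lies in $W$ and has dimension at most $r\le\dim W$, so it is contained in some $C\in\mathcal{I}_r$. Since $H(U)\subseteq U\cap C$, we have $\di(U,C)\le t$. This proves the first claim and the upper bound.

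For the lower bound, fix any $C\in E_r(q,n)$. If $U\in E_r(q,n)$ and $\di(U,C)\le t$, then $U$ contains an $(r-t)$-dimensional subspace $P$ of $C$. Choosing $P$ and then $U/P$, we see from (\ref{eq:gauss}) that the number of such $U$ is at most
\[
\gb{r}{t}\gb{n-r+t}{t}<K_q^{-2}q^{t(n-t)}.
\]
At least $q^{r(n-r)}$ subspaces must be covered, and $r(n-r)-t(n-t)=(r-t)(n-r-t)$.
\end{IEEEproof}

\subsection{Packing properties with the injection metric}

\begin{proposition}\label{prop:Ai}
\textit{(Packing and loss of CDCs in the injection metric).}
For $0\le t\le m$,
\begin{align*}
q^{(n-m)(m-t)}&\le\Ac(q,n,m,t+1)\le\Ai(q,n,t+1)\\
&\le2|\mathcal{T}|<c_q\,q^{(n-m)(m-t)}.
\end{align*}
Consequently, for $t<r\le m$,
\[
K_q\,q^{e(r,t)}<\frac{\Ai(q,n,t+1)}{\Ac(q,n,r,t+1)}<c_q\,q^{e(r,t)}.
\]
\end{proposition}

\begin{IEEEproof}
Consider a code with minimum injection distance greater than $t$. By Lemma~\ref{lemma:H}, $H$ maps its words of dimension at most $m$ injectively into $\mathcal{T}$, and $U\mapsto H(U^\perp)$ does the same for the other words. This proves the third inequality. The first is Lemma~\ref{lemma:KK}, the second is trivial, and the last is (\ref{eq:T}). Dividing by (\ref{eq:Ac}) gives the bounds on the ratio.
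\end{IEEEproof}

These are the same bounds as in Proposition~\ref{prop:As}, so (R1) holds for the injection metric as well.

We remark that \cite[Proposition 16]{GY} has the exponent $(m-r)(r-t)$, which is correct for $r=m$ but not in general. Take $n=2m$ and $t=1$. The printed exponent is $m-2$ for both $r=2$ and $r=m-1$, whereas $e(2,1)=(m-1)(m-2)$ and $e(m-1,1)=2$. Both printed bounds therefore fail for large $m$. The asymptotic rate loss stated after \cite[Proposition 17]{GY} agrees with $e(r,t)$.

\begin{proposition}\label{prop:ai}
\textit{(Packing rates in the injection metric).}
We have $\ai(d')=(1-2d')_+$ and $\ai(r',d')=4(1-s')(s'-d')_+$.
\end{proposition}

\begin{IEEEproof}
Proposition~\ref{prop:Ai} with $t=\min\{d-1,m\}$ and monotonicity in $d$ give $\log_q\Ai(q,n,d)=(n-m)(m-d+1)_++O(1)$. For CDCs, use (\ref{eq:logAc}) with $t=d-1$. Divide by $n^2/4$.
\end{IEEEproof}

\subsection{Covering properties with the injection metric}

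For $0\le t<m$, let $\mathcal{U}$ be the union of covering CDCs considered in \cite{GY}. It consists of $\{\mathbf{0}\}$, $\gf(q)^n$, and an optimal CDC of covering radius at most $t$ in $E_r(q,n)$ for each $r$ with $t<r<n-t$.

\begin{proposition}\label{prop:Ki}
\textit{(Covering in the injection metric).}
For $0\le t<m$, both $\mathcal{U}$ and $\mathcal{I}$ have injection covering radius at most $t$, and
\begin{align*}
K_q^2\,q^{(m-t)(n-m-t)}&<\Kc(q,n,m,t)\le\Ki(q,n,t)\\
&\le|\mathcal{U}|\le|\mathcal{I}|<c_q\,q^{(m-t)(n-m-t)}.
\end{align*}
\end{proposition}

\begin{IEEEproof}
A subspace of dimension at most $t$ is within injection distance $t$ of both $\{\mathbf{0}\}$ and $Z$. One of dimension at least $n-t$ is within distance $t$ of both $\gf(q)^n$ and $W$. The other dimensions are covered by $\mathcal{U}$ by definition, and by $\mathcal{I}$ by Proposition~\ref{prop:Kc}. This proves the first claim and the third inequality. The first and fourth inequalities follow from Proposition~\ref{prop:Kc}, and the last is (\ref{eq:E}) with $N=n-2t$.

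For the second inequality, take a code with injection covering radius at most $t$. Replace each codeword $C$ by some $C'\in E_m(q,n)$ that contains $C$ or is contained in it. Let $U\in E_m(q,n)$. If $C\subseteq C'$, then
\[
\di(U,C')\le m-\dim(U\cap C)=\di(U,C),
\]
and if $C\supseteq C'$, then
\[
\di(U,C')\le\dim(U+C)-m=\di(U,C).
\]
The new code is thus a CDC, no larger than the old one, that covers $E_m(q,n)$ with radius $t$.
\end{IEEEproof}

\begin{proposition}\label{prop:ki}
\textit{(Covering rate in the injection metric, and unions of CDCs).}
We have $\ki(\rho')=(1-2\rho')_+^2$. For $0<\rho'<\frac12$, unions of optimal covering CDCs attain $\ki(\rho')$ in the injection metric, but do not attain $\ks(\rho')$ in the subspace metric.
\end{proposition}

\begin{IEEEproof}
For $\rho<m$, Proposition~\ref{prop:Ki} with $t=\rho$ shows that $\log_q\Ki(q,n,\rho)$ and $\log_q|\mathcal{U}|$ both equal $(m-\rho)(n-m-\rho)+O(1)$. For $\rho\ge m$, the two words $\{\mathbf{0}\}$ and $\gf(q)^n$ suffice. Dividing by $n^2/4$ proves the claims for the injection metric.

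In the subspace metric, the union includes a CDC that covers $E_m(q,n)$ with subspace radius $\rho$, that is, with injection radius $\lfloor\rho/2\rfloor$. By Proposition~\ref{prop:Kc}, this CDC alone has asymptotic rate at least $(1-\rho')^2$, which exceeds $\ks(\rho')=1-2\rho'$.
\end{IEEEproof}

Statement (R2) is Propositions~\ref{prop:as} and~\ref{prop:ai}, and statements (R3) and (R4) are Propositions~\ref{prop:ks} and~\ref{prop:ki}. The proof is complete.

\begin{table*}
\centering
\caption{Summary of results, with $m=\lfloor n/2\rfloor$}\label{table:results}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|}
\hline
 & & Subspace metric & Injection metric\\
\hline
\multirow{3}{*}{Packing}
 & cardinality up to a scalar & $q^{(n-m)(m-\lceil d/2\rceil+1)}$, $1\le d\le n$ & $q^{(n-m)(m-d+1)}$, $1\le d\le m+1$\\
\cline{2-4}
 & asymptotic rate & $1-d'$ & $(1-2d')_+$\\
\cline{2-4}
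 & code optimal up to a scalar & KK code of dimension $m$ & KK code of dimension $m$\\
\hline
\multirow{4}{*}{Covering}
 & cardinality up to a scalar & $q^{(n-m)(m-\rho)}$, $0\le\rho\le m$ & $q^{(m-\rho)(n-m-\rho)}$, $0\le\rho\le m$\\
\cline{2-4}
 & asymptotic rate & $(1-2\rho')_+$ & $(1-2\rho')_+^2$\\
\cline{2-4}
 & code optimal up to a scalar & $\mathcal{D}$ (Proposition~\ref{prop:chain}) & $\mathcal{I}$ (Proposition~\ref{prop:Ki})\\
\cline{2-4}
 & union of optimal covering CDCs & not asymptotically optimal & optimal up to a scalar\\
\hline
\end{tabular}
\end{table*}

\section{Conclusion}\label{sec:conclusion}

One puncturing, the KK codes, and one count in the Grassmannian determine all four packing and covering numbers up to a scalar, as Table~\ref{table:results} shows. The two covering codes also explain why the metrics differ. Within subspace distance $t$, a subspace can be moved inside $W$. Within injection distance $t$, it can be moved inside $W$ and made to contain $Z$ as well.

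The best constants remain to be found. Our upper and lower bounds differ by the factor $c_q$ in three of the problems, and by $c_qK_q^{-2}$ for covering in the injection metric. Both factors tend to $2$ as $q$ grows, but they are far from $1$ over small fields.

\end{document}
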